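\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cost}{Cost}
\newcommand{\Aut}{\mathrm{Aut}(X,\mu)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
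\newtheorem{claim}{Claim}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{Topological generators in prescribed conjugacy classes for full groups of ergodic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every non-hyperfinite ergodic probability measure-preserving (pmp) equivalence relation, we determine which tuples of transformations have conjugates that topologically generate its full group. Either their costs add up to more than the cost of the relation, or they add up to exactly this cost, the relation is treeable and each transformation has coprime periods. The same holds for the hyperfinite relation, except in one borderline case where entropy is a further obstruction. It follows for instance that $PSL_2(\Z)$ embeds densely in an ergodic full group iff the cost is less than $7/6$.
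\end{abstract}

Let $\cR$ be a pmp ergodic equivalence relation on a standard non-atomic probability space $(X,\mu)$. The elements of $\Aut$ which preserve each $\cR$-class form the full group $[\cR]$, a Polish group for the metric
$$d_u(T,U)=\mu(\{x\in X: T(x)\neq U(x)\}).$$
Kechris \cite{Kec10} asked for the least number $t([\cR])$ of elements needed to generate a dense subgroup of $[\cR]$. After bounds by Kittrell and Tsankov \cite{KT10} and by Matui \cite{Mat13}, Le Maître \cite{LM14} proved that
\begin{equation}\label{rank}
t([\cR])=\lfloor\Cost(\cR)\rfloor+1.
\end{equation}
He then extended this formula to aperiodic relations and obtained a genericity statement in cost one \cite{LM16}. The dense subgroup can moreover be made free and highly faithful \cite{LM18}, or totipotent, as Carderi, Gaboriau and Le Maître showed \cite{CGLM23}. In these works some generators can be chosen in advance, such as a rank one transformation in the hyperfinite case or cycles of large period, and the others are built for the purpose.

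In this paper we prescribe the conjugacy classes of \emph{all} the generators (for the analogous problem in algebraic groups, see \cite{BGG}). For a countable subgroup $H$ of $\Aut$, put
$$c(H)=\int_X\Big(1-\frac1{|Hx|}\Big)d\mu(x).$$
Then $c(T)=c(\la T\ra)$ is the cost of the orbit relation of $T$. A period of $T$ is an integer $m\geq1$ such that the orbits of cardinality $m$ cover a non-null set. We say that $T$ has \textbf{coprime periods} if its set of periods is non-empty with greatest common divisor $1$.

\begin{thm}\label{thethm}
Let $\cR$ be a pmp ergodic equivalence relation, let $T_1,...,T_n\in\Aut$ and $s=c(T_1)+\cdots+c(T_n)$. If $\cR$ is hyperfinite and $s=1$, assume that the $T_i$ are periodic. Then $[\cR]$ has topological generators $S_1,...,S_n$, with each $S_i$ conjugate to $T_i$ in $\Aut$, iff one of the following holds:
\begin{enumerate}[(a)]
\item $s>\Cost(\cR)$;
\item $s=\Cost(\cR)$, $\cR$ is treeable and every $T_i$ has coprime periods.
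\end{enumerate}
\end{thm}

So the generators in (\ref{rank}) can be copies of any aperiodic transformations one likes. The extra assumption for hyperfinite $\cR$ and $s=1$ cannot be dropped (cf. the final remark), and we do not classify the tuples it excludes. Case (a) holds in a stronger form.

\begin{thm}\label{subgroups}
Let $\cR$ be a pmp ergodic equivalence relation, and let $H_1,...,H_n$ be countable subgroups of $[\cR]$ with $\sum_i c(H_i)>\Cost(\cR)$. Then some $[\cR]$-conjugates of $H_1,...,H_n$ generate a dense subgroup of $[\cR]$.
\end{thm}

\begin{cor}\label{freeprod}
Let $G_1,...,G_n$ be nontrivial groups, each finite or infinite cyclic. Then $G_1*\cdots*G_n$ embeds densely in the full group of a pmp ergodic equivalence relation $\cR$ iff
$$\Cost(\cR)<\sum_{i=1}^n\Big(1-\frac1{|G_i|}\Big).$$
The least number of involutions which topologically generate $[\cR]$ is $\lfloor2\Cost(\cR)\rfloor+1$.
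\end{cor}

It is also shown in \cite{LM14} that $\Cost(\cR)$ is the infimum of $\sum_i d_u(T_i,\id)$ over the $t([\cR])$-tuples of topological generators. Case (b) tells when this is a minimum.

\begin{cor}\label{attained}
For a pmp ergodic equivalence relation $\cR$ of finite cost, this infimum is attained iff $\cR$ is treeable and not hyperfinite.
\end{cor}

Our main tool is a perturbation result for two arbitrary countable subgroups.

\begin{thm}\label{perturb}
Let $H,K$ be countable subgroups of $\Aut$ whose orbit relations $\cR_H,\cR_K$ generate an ergodic equivalence relation $\cR$. Suppose that
\begin{enumerate}[(i)]
\item $\cR$ is not the free product of $\cR_H$ and $\cR_K$, or
\item $c(H)+c(K)>1$, and each of $H,K$ is generated by elements which have a non-null set of fixed points.
\end{enumerate}
Then there is $g\in[\cR]$, arbitrarily close to the identity, such that $\la H,g\inv Kg\ra$ is dense in $[\cR]$. In case (i), this group can moreover be made the free product of $H$ and $g\inv Kg$.
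\end{thm}

Section \ref{defnot} fixes notation and lists the results we quote. Section \ref{weak} explains how to pass from weak density to uniform density. Sections \ref{cycles} and \ref{rewiring} treat the two cases of theorem \ref{perturb}. In section \ref{copies} we generate $\cR$ by subrelations of prescribed types, and section \ref{theproof} contains the proofs of theorem \ref{thethm} and of the remaining statements.

\section{Definitions and notations}\label{defnot}

Null sets are neglected. For graphings, treeings, cost and the pseudo full group $[[\cR]]$ we follow \cite{KM04}. We write $\cS\vee\Phi$ for the relation generated by $\cS$ and $\Phi$. The join of relations $\cS_i$ is their \textbf{free product} if there is no sequence $x_0,x_1,...,x_m=x_0$ with $m\geq1$ in which consecutive points are distinct, each step lies in some $\cS_i$, and consecutive steps have distinct indices. The \textbf{weak topology} on $\Aut$ is the Polish topology of pointwise convergence on the measure algebra. Without the word ``weak'', topological terms refer to $d_u$.

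A Borel family of disjoint finite configurations (classes, edges, paths) is measured by selecting one point in each. Choices inside finite configurations are made in a Borel way, and we freely use maximal Borel disjoint families and Borel colourings of bounded degree graphs \cite{KM04}. For a measure-preserving relation $\cS$ on a finite measure space,
$$\kappa(\cS)=\int|[x]_\cS|\inv d\mu(x)$$
is the measure of its set of finite classes. On $(X,\mu)$ we put $c(\cS)=1-\kappa(\cS)$. An \textbf{$N$-truncation} of $\cS$ is a subrelation which keeps the finite classes and cuts the infinite ones into classes of cardinality $N$. Truncations exist, and their $\kappa$ tends to $\kappa(\cS)$ as $N\to\infty$.

If $\cS$ is ergodic, any two sets of equal measure are the domain and range of an element of $[[\cS]]$ \cite[lem. 7.10]{KM04}. Hence $[\cS]$ is weakly dense, and isomorphic finite subrelations of $\cS$ are $[\cS]$-conjugate. One can also \textbf{slide} a graphing $\Phi$ along $\cS$: if $\mu(A)=\mu(B)=\Cost(\Phi)$, composing the elements of $\Phi$ on both sides with elements of $[[\cS]]$ yields $\psi:A\to B$ with $\cS\vee\psi=\cS\vee\Phi$.

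We will use that an ergodic full group is topologically simple and that there is only one ergodic hyperfinite relation \cite{Dye}. In an ergodic full group, the conjugacy class of an aperiodic element is dense among aperiodic elements \cite[thm. 3.4]{Kec10}. Here is what we need about cost.

\begin{thm}[Levitt \cite{Lev95}, Gaboriau \cite{Gab00}]\label{cost}
A treeing realizes the cost, and a graphing of finite cost which realizes the cost is a treeing. A hyperfinite relation $\cS$ has a treeing of cost $c(\cS)$, and an aperiodic relation with a graphing of cost $1$ is hyperfinite. If $\cR_0\subseteq\cR$ is ergodic hyperfinite and $\Cost(\cR)<s$, then $\cR=\cR_0\vee\Phi$ for some $\Phi$ of cost less than $s-1$.
\end{thm}

We also rely on four further results.

\begin{thm}[\cite{Mat13}, theorem 3.2]\label{matui}
The full group of the ergodic hyperfinite relation has two topological generators, the first of which is ergodic.
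\end{thm}

\begin{thm}[\cite{KT10}, theorem 4.7]\label{kt}
The full groups of countably many pmp equivalence relations generate a dense subgroup of the full group of their join.
\end{thm}

\begin{thm}[Tucker-Drob, see \cite{Tse22}]\label{td}
Every locally countable ergodic pmp Borel graph has an ergodic hyperfinite Borel subgraph. Equivalently, it contains an increasing sequence of forests with finite components whose union is ergodic.
\end{thm}

\begin{thm}[Lovász \cite{Lov}, section 3]\label{lovasz}
If $\cS,\cS',\mathcal T$ are pmp equivalence relations and $\mathcal T\subseteq\cS\cap\cS'$, then $c(\cS\vee\cS')+c(\mathcal T)\leq c(\cS)+c(\cS')$.
\end{thm}

Finally, recall two facts about permutations of $M$ points. By Jordan's theorem \cite[thm. 13.9]{Wie64}, a primitive group containing a cycle of prime length at most $M-3$ contains the alternating group. If $\sigma_1,...,\sigma_r$ generate a transitive group and $\sigma_1\cdots\sigma_r=1$, then
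\begin{equation}\label{ree}
\sum_i\big(M-z(\sigma_i)\big)\geq 2M-2,
\end{equation}
where $z$ counts orbits \cite{Ree71}.

\section{Weakly dense subgroups and associated full groups}\label{weak}

In this section $\cR$ is ergodic and $\Lambda\leq[\cR]$ is a countable group which generates $\cR$.

\begin{df}
A countable subgroup of $\Aut$ is \textbf{generated by stabilizers} if it is generated by elements which have a non-null set of fixed points.
\end{df}

Note that $\la T\ra$ is generated by stabilizers iff $T$ has coprime periods.

\begin{prop}\label{obstruction}
If $\cR$ is the free product of $\cR_H$ and $\cR_K$, and $\la H,K\ra$ is dense in $[\cR]$, then $H$ is generated by stabilizers.
\end{prop}
\begin{proof}
The elements of $H$ with a non-null set of fixed points generate a normal subgroup $N$. The cocycle $(hx,x)\mapsto hN$ on $\cR_H$ extends to a cocycle $\omega:\cR\to H/N$ which is trivial on $\cR_K$. The $T\in[\cR]$ for which $\omega(Tx,x)$ does not depend on $x$ form a closed subgroup containing $H$ and $K$. So $\omega$ defines a continuous surjective homomorphism $[\cR]\to H/N$. Its kernel contains every $T$ with $\mu(\supp T)<1$, hence is everything by topological simplicity.
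\end{proof}

\begin{lem}\label{spread}
Suppose that $\overline\Lambda$ contains $[\cR_0]$, where $\cR_0$ is ergodic on a non-null set $Z$ and trivial elsewhere. If $\Lambda$ is generated by elements which have a non-null set of fixed points in $Z$, then $\overline\Lambda=[\cR]$.
\end{lem}
\begin{proof}
Let $\cS$ be the join of the $\Lambda$-translates of $\cR_0$. It is normalized by $\Lambda$, and $[\cS]\leq\overline\Lambda$ by theorem \ref{kt}. It is ergodic on the $\cS$-saturation $W$ of $Z$. If $\lambda\in\Lambda$ has fixed points in $Z$, then $\lambda W$ meets $W$, so $\lambda W=W$. Moreover $\{x\in W:\lambda x\,\cS\,x\}$ is non-null and $\cS$-invariant, so it equals $W$. Since such $\lambda$ generate $\Lambda$, we get $W=X$ and $\cS=\cR$.
\end{proof}

The next proof adapts the commutator arguments of Jordan and Bochert for multiply transitive groups.

\begin{prop}\label{jordan}
If $\Lambda$ is weakly dense in $\Aut$ and generated by stabilizers, then it is dense in $[\cR]$.
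\end{prop}
\begin{proof}
Let $a,b$ be bijections and $I=\supp a\cap\supp b$. One checks that $ab$ and $ba$ agree outside $I\cup a\inv I\cup b\inv I$. If $I$ is disjoint from $aI$ and $bI$, then $aba\inv b\inv$ is the product of the disjoint $3$-cycles $(x,ax,bx)$, $x\in I$.

We first show that $m=\inf\{\mu(\supp a):a\in\Lambda\setminus\{\id\}\}$ is zero. By hypothesis $m<1$. Suppose $m>0$, put $r=\frac12\min(m,1-m)$ and pick $a\in\Lambda\setminus\{\id\}$ whose support $S$ has measure less than $m+r/4$. Rokhlin's lemma gives $I\subseteq S$ with $\mu(I)=\mu(S)-r$ and $\mu(a\inv I\setminus I)<r/4$. Let $\theta\in\Aut$ be the identity on $I$ and send $S\setminus I$ outside $S$. With $b=\theta a\theta\inv$ and $J=S\cap\theta S$, we have
$$\mu(J\cup a\inv J\cup b\inv J)<m.$$
Changing $\theta$ on a very small set, we can also ensure $bS\neq S$. Both conditions on $\theta$ are weakly open, so they hold for some $\theta\in\Lambda$. Then $0<d_u(ab,ba)<m$, a contradiction.

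Now let $a\in\Lambda$ satisfy $0<\mu(\supp a)\leq1/2$, and let $B$ be a non-null set disjoint from $aB$. Take $\theta_j\in\Lambda$ converging weakly to an automorphism which is the identity on $B$ and sends $\supp a\setminus B$ outside $\supp a$. Put $b_j=\theta_ja\theta_j\inv$ and $w_j=ab_ja\inv b_j\inv$. Then $\supp a\cap\supp b_j\to B$ and $\mu(b_jB\cap\supp a)\to0$. So outside a set whose measure tends to $0$, $w_j$ is the product of the $3$-cycles $(x,ax,b_jx)$, $x\in B$. In particular $w_j^2\neq\id$ for large $j$.

Starting from an $a$ with small support and replacing it by such a $w_j$, we may thus assume that $B_0,aB_0,a^2B_0$ are disjoint for some non-null $B_0$. Apply the above to $B\subseteq B_0$. Since
$$(x,ax,b_jx)(ax,a^2x,b_jx)=(x,ax,a^2x),$$
the elements $w_jaw_ja\inv$ converge uniformly to the product $t_B$ of the $3$-cycles $(x,ax,a^2x)$, $x\in B$. Hence $t_B\in\overline\Lambda$ for all $B\subseteq B_0$.

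Let $\cS$ be generated by the $\Lambda$-conjugates of $t_{B_0}$. Its invariant sets form a proper $\sigma$-algebra preserved by $\Lambda$, hence by $\Aut$. So $\cS$ is ergodic. Let $t\in[\cS]$ have order $3$. A transitive group generated by $3$-cycles contains all $3$-cycles, so each cycle of $t$ can be written as a finite product
$$(x,tx,t^2x)=\prod_i\lambda_i\,(y_i,ay_i,a^2y_i)\,\lambda_i\inv,\qquad y_i=\lambda_i'x\in B_0,\quad\lambda_i,\lambda'_i\in\Lambda.$$
Cut a transversal of these cycles into countably many sets $C$ such that, on each $C$, the expression does not depend on $x$ and the finite sets of points it involves are pairwise disjoint. The part of $t$ over $C$ is then $\prod_i\lambda_it_{\lambda_i'C}\lambda_i\inv$. So $t\in\overline\Lambda$, and $[\cS]\leq\overline\Lambda$ by topological simplicity. Lemma \ref{spread} with $Z=X$ concludes.
\end{proof}

\section{Wirings with cycles}\label{cycles}

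We encode the relative position of two pmp equivalence relations $\cE,\cF$ on $X$ by a bipartite graph.

\begin{df}
The \textbf{ports} are the points of two disjoint copies of $X$, called left and right. Let $\cQ$ be the relation equal to $\cE$ on the left and to $\cF$ on the right. Its classes are the \textbf{vertices}. A partial isomorphism $\psi$ is viewed as a set of \textbf{edges}, joining the left port $x$ to the right port $\psi x$. A port is \textbf{free} if no edge uses it. A \textbf{wiring} is an everywhere defined $g\in\Aut$.
\end{df}

We identify an edge with its left port. The classes of $\cQ\vee\psi$ are the connected components of the graph. For a wiring $g$, they induce $\cE\vee g\inv\cF$ on the left, and this join is a free product iff the graph has no cycle (double edges count as cycles).

Let now $H,K,\cR$ be as in theorem \ref{perturb}, and take $\cE=\cR_H$, $\cF=\cR_K$. A wiring $g$ defines an action $\rho_g$ of $\Gamma=H*K$ by $\rho_g(h)=h$ and $\rho_g(k)=g\inv kg$. Put
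$$\cG=\{g\in[\cR]:\rho_g(\Gamma)\text{ generates }\cR\}.$$
This set contains $\id$. It is $G_\delta$, because for $T\in[\cR]$ the measure of $\{x:Tx\in\rho_g(\Gamma)x\}$ is lower semicontinuous in $g$.

For the rest of this section we assume (i), that is, the wiring $\id$ has cycles. They allow us to impose new edges without leaving $\cG$.

\begin{lem}\label{surgery}
There is $\delta>0$ with the following property. Let $g\in\cG$ and $\psi\in[[\cR]]$ satisfy $d_u(g,\id)<\delta$ and $\mu(\dom\psi)<\delta$. Call new the edges of $\psi$ which are not edges of $g$, and let $t$ be their measure. Suppose that in the graph of $\psi$, the component of every new edge has a free port. Then $\psi$ extends to some $g'\in\cG$ with $d_u(g,g')\leq13t$.
\end{lem}
\begin{proof}
In the wiring $\id$, a maximal family of edge-disjoint cycles meets every component, hence has infinitely many members in each. So there is a family, of measure $10\delta>0$, of pairwise edge-disjoint finite connected subgraphs each containing two edge-disjoint cycles. Call them spares, and mark one edge on each of the two cycles. A spare stays connected when its marked edges are deleted.

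We may assume $t>0$. For each new edge choose a port as in the hypothesis. Let $B$ be the set of edges of $g$ which use a chosen port or a port of a new edge. Then $\mu(B)\leq3t$, and no edge of $B$ belongs to $\psi$. The free ports of $\psi_1=(g\setminus B)\cup\psi$ have measure at most $2t$ on each side.

Every component of $\psi_1$ has a free port. Indeed, if it contains a new edge, it contains a chosen port. Otherwise we use that $B$ meets every component of $g$, by ergodicity: our component contains a port of an edge of $B$, and this port is free.

The spares which meet $\supp g\cup B\cup\dom\psi$ have measure less than $5\delta$. Among the others, select a family of measure $5t$ and delete their marked edges from $\psi_1$. This does not change the components. We now add edges, all taken in $\cR$. Join the ports of the first marked edges according to an ergodic transformation of the selected family. Join each free port of $\psi_1$ to a port of a second marked edge. Every component of the resulting $\psi_2$ meets the selected spares, so $\cQ\vee\psi_2$ is ergodic.

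The free ports of $\psi_2$ have measure at least $3t$ on each side. Slide $B$ along $\cQ\vee\psi_2$ onto free ports, and complete to a wiring $g'\in[\cR]$. Then $\cQ\vee g'$ contains every edge of $g$, so $g'\in\cG$. Only $B$ and the selected marked edges have been changed.
\end{proof}

\begin{proof}[Proof of theorem \ref{perturb} in case (i)]
We will impose edges which force two words $u,v\in\Gamma$ to act on a small set $Z$ as the generators of theorem \ref{matui}, and then make $u$ periodic outside $Z$.

An infinite component with a cycle has a vertex with at least three ports. By symmetry we may assume that $H$ has orbits of cardinality at least $3$. Since there are cycles, we can also fix $k\in K\setminus\{\id\}$. If some $h\in H$ has $h^2\neq\id$, put $h_0=h$ and $h_1=h\inv$. Otherwise $H$ is abelian and we take for $h_0,h_1$ two suitable involutions. In both cases $h_0$ and $h_1$ commute, $\{h_0,h_1\}$ is closed under inverses, and $p,h_0p,h_1p$ are distinct for all $p$ in a non-null set $P$. Let $P'\subseteq\supp k$ be non-null.

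We call \textbf{triples} the sets of left ports $\{p,h_0p,h_1p\}$, $p\in P$, and \textbf{pairs} the sets of right ports $\{q,kq\}$, $q\in P'$. Shrinking $P$ and $P'$, we may assume that they are pairwise disjoint, that no $h_i$ leads from a triple to another triple, and that $k$ never leads from a pair to another pair. For every nontrivial $\ell$ in $H$ or $K$, fix a non-null set $R_\ell$ disjoint from $\ell R_\ell$. Taking these small enough and shrinking $P,P'$ again, we may assume that triples and pairs avoid all the sets $R_\ell\cup\ell R_\ell$.

A \textbf{chain} from a port $y$ to a port $x$ for a reduced word $\ell_m\cdots\ell_1\in\Gamma$ is built from distinct ports $r_1,\ell_1r_1,...,r_m,\ell_mr_m$, where $r_j$ is on the left if $\ell_j\in H$ and on the right if $\ell_j\in K$. It consists of the edges joining $y$ to $r_1$, each $\ell_jr_j$ to $r_{j+1}$, and $\ell_mr_m$ to $x$.

Fix $\epsilon<\min(\delta,\mu(P),\mu(P'))$ and a very small non-null $Z\subseteq P$. Let $p_1=\id_Z,p_2,...,p_7\in[[\cR]]$ have domain $Z$ and disjoint ranges in $P$. Let $\cR_0$ be an ergodic hyperfinite subrelation of $\cR|_Z$, and let $\alpha,\beta$ topologically generate $[\cR_0]$, with $\alpha$ ergodic. Put
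$$(e_1,...,e_7)=(0,1,1,1,0,1,0),\qquad u=kh_{e_7}\cdots kh_{e_1},\qquad v=kh_1kh_1.$$
Let $\psi_0\in[[\cR]]$ consist, for each $z\in Z$, of the following eight chains for the word $k$, each built on a pair of its own:
\begin{align*}
h_{e_j}p_j(z)&\to p_{j+1}(z)\quad(1\leq j\leq5),& h_1p_6(z)&\to h_0\inv p_7(\alpha z),\\
p_7(z)&\to z,& h_1z&\to h_1\inv p_7(\beta z).
\end{align*}
Its domain $D$ has measure $16\mu(Z)$. If a wiring $g$ extends $\psi_0$, then $\rho_g(u)$ and $\rho_g(v)$ preserve $Z$ and act on it as $\alpha$ and $\beta$. The ports $h_0p_2(z)$, $h_0p_3(z)$ and $h_0p_4(z)$ are free for $\psi_0$. We take $Z$ so small that $13\mu(D)<\epsilon$. By lemma \ref{surgery}, the Polish space
$$\cU=\{g\in\cG:d_u(g,\id)<\epsilon\text{ and }g\text{ extends }\psi_0\}$$
is then non-empty.

Write $u=u_{14}\cdots u_1$ letter by letter. For $g\in\cU$, define a transformation of $X\times\Z/14\Z$ by
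$$\tilde u_g(x,j)=(\rho_g(u_{j+1})x,\,j+1).$$
It preserves the product $\nu$ of $\mu$ and the counting measure. We call $(x,j)$ a visit to the edge $x$.

\begin{claim}
A $\tilde u_g$-orbit which only visits $D$ meets $Z\times\{0\}$.
\end{claim}

Forgetting $z$ maps the triples, pairs and edges of $\psi_0$ onto a finite graph. In it, the triples of $p_1$ and $p_7$ are joined by two short arcs and by a long arc through the triples of $p_2,...,p_6$. Since $h_0$ and $h_1$ commute, $x,h_0x,h_1x$ are distinct for every $x$ in a triple. Also $k$ fixes no port of a pair. So our orbit is mapped to a bi-infinite non-backtracking walk, and each passage through a triple determines the letter $h_i$ being read.

A walk around the two short arcs would read only one of $h_0,h_1$. So the walk runs through the long arc. Forwards it reads the indices $11101$, and backwards it reads $10111$ or $01000$. The seven factors of length $5$ of the periodic word $(0111010)^\infty$ are
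$$01110,\ 11101,\ 11010,\ 10100,\ 01001,\ 10011,\ 00111.$$
Hence the walk runs forwards and reads the letters in positions $2,...,6$. The orbit thus contains some $(p_2(z),2)=\tilde u_g^2(z,0)$, which proves the claim.

\begin{claim}
For generic $g\in\cU$, $\rho_g(u)$ is periodic on $X\setminus Z$.
\end{claim}

Let $f(g)$ be the measure of the set of periodic points of $\tilde u_g$. The set of points of period at most $M$ depends continuously on $g$. So $f$ is lower semicontinuous, and a generic $g\in\cU$ is a point of continuity of $f$. Fix such a $g$, and suppose that the union $Y$ of the infinite $\tilde u_g$-orbits avoiding $Z\times\{0\}$ is non-null.

An infinite orbit visits each edge at most $14$ times. By claim 1, every orbit in $Y$ contains a first visit and a last visit to some edge outside $D$. Take a Rokhlin tower of height $3N$ covering most of $Y$. By recurrence, if $N$ is large, most columns contain such a last visit in their first third and such a first visit in their last third. We obtain a family, of measure at least $\nu(Y)/(6N)$, of disjoint orbit segments with between $N+2$ and $3N$ points. The two end edges of a segment are outside $D$, and it visits each of them only once.

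Say that two segments conflict if one visits an end edge of the other. Each edge is visited by at most $14$ segments, so the conflict graph has mean degree at most $52$. At least half of the segments have degree at most $104$, and a proportion at least $1/105$ of those form a conflict-free family. Fix $\tau>0$, independent of $N$, with $\tau\leq\nu(Y)/420$ and $\mu(D)+\tau<\epsilon$. Keep a conflict-free family of measure $\tau/(3N)$. It covers measure at most $\tau$, and its interior points cover measure at least $\tau/3$.

Let $\psi$ consist of $\psi_0$, of the edges of $g$ visited by these interior points, and of one chain for each segment. The chain goes from the port where the last letter of the segment arrives to the port where its first letter is applied. It reads the next $m$ letters of $u^\infty$, where $14\leq m<28$ makes the total length a multiple of $14$. For large $N$ we can build each letter of each chain on a triple or pair of its own, untouched by $\psi_0$ and by the segments, with $\psi\in[[\cR]]$ and $\mu(\dom\psi)<\delta$.

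The absence of conflicts ensures that no port is used twice. Each chain passes through a triple whose third port is free. So lemma \ref{surgery} extends $\psi$ to some $g_N\in\cG$ with $d_u(g,g_N)=O(1/N)$, and $g_N\in\cU$ for large $N$. The interior points of the segments lie in $Y$ and are $\tilde u_{g_N}$-periodic. Therefore $\liminf f(g_N)\geq f(g)+\tau/3$, contradicting continuity.

\begin{claim}
Let $\sigma\in\Gamma$ be a reduced word whose first and last letters are in $K$. For generic $g\in\cU$, we have $\rho_g(\sigma)h_0p_2(z)=h_0p_3(z)$ for a non-null set of $z\in Z$.
\end{claim}

This condition is open. To see that it is dense, add to $\psi_0$ chains for $\sigma$ from $h_0p_2(z)$ to $h_0p_3(z)$, for $z$ in an arbitrarily small non-null set, taking their ports in the sets $R_\ell\cup\ell R_\ell$. Since $h_0p_4(z)$ remains free, lemma \ref{surgery} applies.

\medskip
Now fix $g\in\cU$ satisfying claim 2, and claim 3 for all $\sigma$. Since $|H|\geq3$, every nontrivial element of $\Gamma$ is conjugate to such a $\sigma$. So $\rho_g$ is injective. Let $G$ be the closure of its image.

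The support of $\rho_g(u)^{m!}$ outside $Z$ has measure tending to $0$, while its restriction to $Z$ is aperiodic. Conjugating by an element of $\rho_g(\la u,v\ra)$, we can bring this restriction as close as we wish to any aperiodic element of $[\cR_0]$, without changing the measure of the support outside $Z$. So $G$ contains these aperiodic elements, extended by the identity, and $[\cR_0]\leq G$ by topological simplicity.

Let $\Gamma_Z$ be generated by the elements of $\Gamma$ with a non-null set of fixed points in $Z$. By claim 3 it contains every $\lambda'^{-1}\sigma\lambda$, where $\lambda=h_0kh_0$ and $\lambda'=h_0kh_1kh_0$. So $\lambda\Gamma_Z\lambda\inv$ contains every $\sigma\inv\sigma'$, and in particular $k\inv(khk')=hk'$ for all nontrivial $h\in H$ and $k'\in K$. These elements generate $\Gamma$ because $|H|\geq3$. Hence $\Gamma_Z=\Gamma$, and $G=[\cR]$ by lemma \ref{spread}.
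\end{proof}

\section{Rewiring and weak density}\label{rewiring}

When there is no cycle, lemma \ref{surgery} is not available. We will see that $\cG$ is nevertheless large for the weak topology, in the spirit of Bowen's theorem that orbit equivalence classes of free actions of free groups are weakly dense \cite{Bow15}.

\begin{lem}\label{skeleton}
Let $g$ be a wiring such that $\cQ\vee g$ is ergodic, and let $\cQ_0\subseteq\cQ$ be finite. There are increasing sequences of finite relations $\cQ_0\subseteq\cQ_m\subseteq\cQ$ and of sets of edges $\varphi_m\subseteq g$ such that $\varphi_m$ is a forest with finite components on the set of $\cQ_m$-classes, and the union of the relations $\cS_m=\cQ_m\vee\varphi_m$ is ergodic. The measure of $\varphi_\infty=\bigcup_m\varphi_m$ is at most $\kappa(\cQ_0)$.
\end{lem}
\begin{proof}
Declare two $\cQ_0$-classes adjacent if they lie in the same $\cQ$-class or are joined by an edge of $g$, and apply theorem \ref{td}. The adjacencies of the first kind in the $m$-th forest define $\cQ_m$. Each of the others is represented by one edge of $g$, and these edges form $\varphi_m$. The last assertion holds because a finite forest has fewer edges than vertices.
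\end{proof}

\begin{prop}\label{rewire}
Let $g\in\cG$, and let $g^*\in\Aut$ be such that $\cQ\vee g^*$ is aperiodic. Then $g^*$ is a weak limit of elements $g'\in\cG$ with $d_u(g,g')\leq d_u(g,g^*)$.
\end{prop}
\begin{proof}
We keep the edges common to $g$ and $g^*$: add them to $\cQ$, and restrict everything to the remaining ports. Then $\cQ\vee g$ is still ergodic and $\cQ\vee g^*$ is still aperiodic. Fix $\epsilon>0$ and a finite partition of the left ports. Call an edge correct if it goes from an atom $C$ to $g^*(C)$. It suffices to find a wiring $g'$ with $\cQ\vee g'=\cQ\vee g$ whose incorrect edges have measure at most $6\epsilon$.

Let $\cQ_0$ be an $N$-truncation of $\cQ$. All classes of $\cQ_0\vee g^*$ have at least $N$ ports, so $\kappa(\cQ_0\vee g^*)<\epsilon$ if $N$ is large. Apply lemma \ref{skeleton} to $g$ and $\cQ_0$.

The function $\psi\mapsto\kappa(\cQ_0\vee\psi)$ is weakly upper semicontinuous on wirings. Indeed, a lower bound on the cardinality of a class is witnessed by finitely many words which send a point to distinct atoms of some finite partition. Since $\bigcup_m\cS_m$ is ergodic, it thus contains a wiring $\psi$, all of whose edges are correct, with $\kappa(\cQ_0\vee\psi)<\epsilon$. Fix $m$ so large that $\kappa(\cQ_0\vee(\psi\cap\cS_m))<\epsilon$ and that $\varphi_\infty\setminus\varphi_m$ has measure less than $\epsilon$.

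Work in one $\cS_m$-class, with its $V$ classes of $\cQ_m$ as vertices. Since $\varphi_m$ is a spanning tree, there are at least $V-1$ ports on each side. Start from a maximal subforest of $\psi\cap\cS_m$. As long as the forest is disconnected, it has a free left port $x$ and a free right port $y$, and we proceed as follows.
\begin{itemize}
\item If $x$ and $y$ can be chosen in different components, join them.
\item Otherwise all free ports lie in one component. Any other component has an edge $(x',y')$, which we replace by $(x',y)$ and $(x,y')$.
\end{itemize}
Each step yields a forest with one component less, and creates at most two incorrect edges. We end up with spanning trees whose incorrect edges have total measure at most $2\epsilon$.

These trees have as many edges as those of $\varphi_m$, so they form $\theta\varphi_m\theta\inv$ for some $\theta\in[\cS_m]$ which preserves both sides. Put $g_1=\theta g\theta\inv$ and $\chi=\theta\varphi_\infty\theta\inv\subseteq g_1$. The relations $\cQ\vee\chi$ and $\cQ\vee\varphi_\infty$ both contain $\cS_m$, hence the graph of $\theta$. So they are equal, and likewise $\cQ\vee g_1=\cQ\vee g$. In particular $\cQ\vee\chi$ is ergodic.

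The incorrect edges of $\chi$ have measure at most $3\epsilon$. So the measures of the $\chi$-free parts of $C$ and of $g^*(C)$ differ by amounts which add up to at most $6\epsilon$. Permuting the left ends of the edges of $g_1\setminus\chi$ by an element of $[\cQ\vee\chi]$, we can therefore make them correct outside a set of measure $3\epsilon$. This does not change the relation generated, and gives $g'$.
\end{proof}

For cost one we need two more tools. A \textbf{switch} exchanges the right ends of two edges. If the edges lie in different components and one of them is on a cycle, the switch merges the two components.

\begin{lem}\label{packets}
Let $Y$ be a standard non-atomic finite measure space, and let $d:Y\to\Z^2$ be integrable with integral $0$. Then $Y$ carries a finite measure-preserving equivalence relation on whose classes, called \textbf{packets}, $d$ has sum $0$. Every packet can be required to meet finitely many given non-null sets.
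\end{lem}
\begin{proof}
The mean $0$ lies in the convex hull of the values taken by $d$ on non-null sets. So some finite combination of these values with positive integer coefficients vanishes. This yields a non-null family of packets. The integral of $d$ on the complement is still $0$, and we conclude by exhaustion. The packets meeting a given non-null set form a non-null family, and we may merge each of them with boundedly many others so as to absorb all the rest.
\end{proof}

\begin{prop}\label{weakdense}
Let $H$ and $K$ generate the ergodic relation $\cR$. Suppose that
\begin{enumerate}[(1)]
\item $c(H)+c(K)>1$, or
\item $H=\la a\ra$ and $K=\la b\ra$, where $a,b$ are periodic, not both involutions, and $c(a)+c(b)=1$.
\end{enumerate}
Then $\rho_g(\Gamma)$ is weakly dense in $\Aut$ for generic $g\in\cG$.
\end{prop}
\begin{proof}
Let $O\subseteq\Aut$ be non-empty and weakly open. The condition that $\rho_g(\Gamma)$ meets $O$ is weakly open in $g$, hence open. By Baire's theorem and proposition \ref{rewire}, it suffices to find, arbitrarily close to a given $g\in\cG$, some $g^*\in\Aut$ such that $\cQ\vee g^*$ is aperiodic and $\rho_{g^*}(\Gamma)$ meets $O$.

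\medskip
(1) Here $\kappa(\cQ)<1$, so some truncation has $\kappa(\cQ_0)<1$. By lemma \ref{skeleton}, there is an arbitrarily small non-null set $A$ of edges such that $\cQ\vee(g\setminus A)$ is ergodic. Rejoin the ports of $A$ by edges belonging to this relation. The new wiring generates an ergodic relation $\cR'$ and has cycles. By case (i) of theorem \ref{perturb}, it has an arbitrarily small perturbation $g^*$ such that $\rho_{g^*}(\Gamma)$ is dense in $[\cR']$, hence weakly dense.

\medskip
(2) Both $a$ and $b$ are nontrivial, and by symmetry we may assume $a^2\neq\id$. By theorem \ref{cost}, $\cR$ is hyperfinite and the graph of $g$ has no cycle. As $\cQ$ is finite, this graph is an increasing union of forests with finite components. The full groups of the corresponding finite subrelations of $\cR$ have weakly dense union. So we can delete a set of edges of arbitrarily small measure $t$ in such a way that the components, called pieces, are finite trees, and some $\phi\in O$ preserves the set of left ports of each piece.

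Since $\kappa(\cQ)=1$, the set of pieces has measure $t$, and so do the free ports on each side. Apply lemma \ref{packets} to the set of pieces, with
$$d=(\text{number of free left ports}-1,\ \text{number of free right ports}-1).$$
We require every packet to contain a left vertex with at least three ports and a right vertex with at least two. Match the free ports inside each packet. It becomes a finite graph with as many edges as vertices.

Equipped with $a,b,\phi$, the packets fall into countably many isomorphism types $j$. Let $N_j\geq3$ be the number of edges in type $j$. Choose an odd prime $q_j\nmid N_j$ and a power of two $L_j\geq q_j$, so that the numbers $M_j=L_jN_j$ are pairwise distinct. Group the packets of type $j$ into clusters of $L_j$ packets. We modify all clusters of type $j$ in the same way, and drop the index $j$. Let $r\geq q$ be the number of pieces in a cluster.

In $q$ different packets, pick a left port $x_i$ in a vertex with at least three ports, and a right port $y_i$ moved by $b$. With at most $2q$ switches, create the edges $(ax_i,y_i)$ and $(x_{i+1},by_i)$ for $i\in\Z/q\Z$. They form a cycle, which we contract to a point. The contracted graph has at most $r+4q$ components, no isolated vertex, and one edge less than it has vertices. As long as it is disconnected it has a cycle, and a switch merges two components.

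After $O(r)$ switches the cluster is connected. We get a wiring $g_1$ with $d_u(g,g_1)=O(t)$, for which $\Gamma$ is transitive on the $M$ edges of each cluster. There $z(a)+z(b)=M$, so $z(ba)\leq2$ by (\ref{ree}). The $x_i$ form one orbit of $ba$. Hence $ba$ has exactly two orbits, of coprime lengths $q$ and $M-q$.

This action is primitive. Indeed, given a system of blocks, either every block meets both orbits and the number of blocks divides both lengths, or none does and the size of the blocks divides both lengths. A power of $ba$ is a $q$-cycle and $q\leq M-3$, so the image of $\Gamma$ contains the alternating group by Jordan's theorem.

The alternating groups of degrees $M_j$ are pairwise non-isomorphic non-abelian simple groups. So on any finite set of types, the commutator subgroup of $\Gamma$ induces their full product. As $L_j$ is even, $\phi$ is an even permutation of each cluster. Therefore $\phi\in\overline{\rho_{g_1}(\Gamma)}$, and $\rho_{g_1}(\Gamma)$ meets $O$.

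Finally, choose one edge on the cycle of each cluster, and permute the left ends of these edges by an aperiodic transformation weakly close to the identity. All components become infinite, and we obtain $g^*$ with $d_u(g,g^*)=O(t)$.
\end{proof}

Case (ii) of theorem \ref{perturb} now follows from propositions \ref{weakdense} and \ref{jordan}.

\section{Generating subrelations of prescribed types}\label{copies}

A \textbf{copy} of a pmp equivalence relation is its image under an element of $\Aut$.

\begin{lem}\label{costone}
Let $\cE_1,...,\cE_n$ be nontrivial finite pmp equivalence relations with $\sum_ic(\cE_i)=1$. Then any ergodic hyperfinite relation is the join of copies of them, such that the copies of $\cE_2,...,\cE_n$ have a finite join.
\end{lem}
\begin{proof}
First consider two finite relations $\cE,\cF$ with $e=1-c(\cE)-c(\cF)\geq0$. Let $Y$ be the disjoint union of the set of vertices and an extra set of measure $e$. Let $d$ be $(m,m-1)$ on left vertices with $m$ ports, $(-m,-1)$ on right vertices with $m$ ports, and $(0,1)$ on extra points. Its integral is $0$. Form packets, each containing an extra point if $e>0$, and match the left and right ports inside each packet. The number of vertices of a packet exceeds its number of edges by its number of extra points. Perform switches until the packet is connected or a forest.

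If $e>0$ we always get a forest. So we have copies of $\cE,\cF$ whose join is finite with $\kappa=e$, that is, with $c=c(\cE)+c(\cF)$. If $e=0$, each packet is connected and has a cycle. Choose an edge on each of these cycles and permute the left ends of these edges ergodically. The join becomes ergodic, and it is hyperfinite by theorem \ref{cost}.

Now use the case $e>0$ repeatedly to assemble $\cE_2,...,\cE_n$, and the case $e=0$ to add $\cE_1$. Dye's theorem concludes.
\end{proof}

The next result refines Hjorth's lemma on cost attained \cite{Hjo06} and the ergodic hyperfinite decomposition of Miller and Tserunyan \cite{MT}. Like them, it is proved by sliding.

\begin{prop}\label{generate}
Let $\cR$ be ergodic, let $\cE_1,...,\cE_n$ be hyperfinite pmp equivalence relations and $s=\sum_ic(\cE_i)$. Suppose that $s>\Cost(\cR)$, or that $\cR$ is treeable and $s=\Cost(\cR)>1$. Then $\cR$ is the join of copies of $\cE_1,...,\cE_n$.
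\end{prop}
\begin{proof}
Write $\cR=\cR_0\vee\Phi$ with $\cR_0$ ergodic hyperfinite and $\Cost(\Phi)=s-1>0$. In the first case, use theorem \ref{cost} and add redundant partial isomorphisms. In the second, apply theorem \ref{td} to a treeing and let $\Phi$ be the rest of the treeing.

Every hyperfinite $\cE$ is generated by a sequence $\varphi_1,\varphi_2,...$ of cost $c(\cE)$, with disjoint domains $D_m$, such that $\rng\varphi_m$ avoids $D_1\cup\cdots\cup D_m$. To see this, exhaust $\cE$ by relations with bounded classes and decreasing transversals, and cut the retraction of each transversal onto the next into finitely many injections. Finite initial segments of such a sequence generate finite relations.

Splitting a term in two if necessary, choose finite initial segments for $\cE_1,...,\cE_n$ whose total cost is $1$. By lemma \ref{costone}, after replacing the $\cE_i$ by copies, these segments together generate $\cR_0$. Cut $\Phi$ into subgraphings, one for each remaining term and with the same cost.

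Fix $i$. Let $(\varphi_m)$ be its sequence, $m_0$ the length of its initial segment, and $\Phi_m$ the subgraphing attached to $\varphi_m$ for $m>m_0$. It suffices to find $\theta\in\Aut$ such that
$$\theta\varphi_m\theta\inv=\varphi_m\quad(m\leq m_0),\qquad\cR_0\vee\theta\varphi_m\theta\inv=\cR_0\vee\Phi_m\quad(m>m_0).$$
We obtain $\theta$ as a weak limit of products $\zeta_m\cdots\zeta_{m_0+1}$, conjugating the whole sequence at each step. What we need at step $m$ is an automorphism $\zeta_m$, in an arbitrary weak neighbourhood of the identity, which commutes with the current $\varphi_1,...,\varphi_{m-1}$ and conjugates the current $\varphi_m$ to some $\psi$ with $\cR_0\vee\psi=\cR_0\vee\Phi_m$.

Fix a finite partition of $X$. The class of $x\in D_m$ under $\varphi_1,...,\varphi_{m-1}$ consists of the points $wx$ which are defined, where $w=\varphi_{j_1}\inv\cdots\varphi_{j_r}\inv$, $r\geq0$ and $j_1<\cdots<j_r<m$. These points are distinct for distinct $(w,x)$, and they avoid $\rng\varphi_m$. Cut $D_m$ into finitely many sets $C$ according to which $wx$ are defined and to the atoms containing them. Slide $\Phi_m$ along $\cR_0$ to some $\psi$ with domain $D_m$ and $\psi(C)=\varphi_m(C)$ for every $C$. Put
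$$\zeta_m(wx)=w\psi\inv\varphi_m(x)\qquad(x\in D_m),$$
and let $\zeta_m$ be the identity elsewhere. It preserves each atom of the partition, commutes with $\varphi_1,...,\varphi_{m-1}$, and satisfies $\zeta_m\varphi_m\zeta_m\inv=\psi$.
\end{proof}

\section{Proof of the theorem}\label{theproof}

Given groups $H_1,...,H_n$ which generate $\cR$, put $K_i=\la H_j:j\neq i\ra$. Say that the $i$-th splitting is free if $\cR$ is the free product of $\cR_{H_i}$ and $\cR_{K_i}$. If all $n$ splittings are free, then by induction $\cR$ is the free product of the $\cR_{H_i}$.

\begin{proof}[Proof of theorem \ref{subgroups}]
Take truncations $\cE_i\subseteq\cR_{H_i}$ with $\sum_ic(\cE_i)>\Cost(\cR)$. By proposition \ref{generate}, $\cR$ is the join of copies of them. Being finite, these copies are $[\cR]$-conjugates of the $\cE_i$. After conjugating the $H_i$ we may thus assume $\cR=\bigvee_i\cE_i$. This join is not a free product, for otherwise $\cR$ would have a treeing of cost greater than $\Cost(\cR)$. So some splitting is not free, and case (i) of theorem \ref{perturb} applies to $H_i$ and $K_i$.
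\end{proof}

\begin{proof}[Proof of theorem \ref{thethm}]
Suppose that $S_1,...,S_n$ exist, and let $H_i=\la S_i\ra$. As in \cite{LM14}, topological generators of $[\cR]$ generate $\cR$. So treeings of the $\cR_{H_i}$ together form a graphing of $\cR$ of cost $s$, and $s\geq\Cost(\cR)$. In case of equality this graphing is a treeing. Then $\cR$ is treeable, all splittings are free, and each $S_i$ has coprime periods by proposition \ref{obstruction}.

Conversely, in case (a), proposition \ref{generate} provides conjugates of the $T_i$ in $[\cR]$, and theorem \ref{subgroups} applies.

Assume (b) with $s>1$. By proposition \ref{generate} we may assume that the groups $H_i=\la T_i\ra$ generate $\cR$. All the $H_i$ and $K_i$ are generated by stabilizers. By case (ii) of theorem \ref{perturb}, it suffices to find $i$ with $c(H_i)+c(K_i)>1$. Suppose there is none, and let $\cS_i$ be generated by $T_1,...,T_i$. Theorem \ref{lovasz}, applied to $\cS_i$, $\cR_{K_i}$ and $\cS_{i-1}$, gives
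$$c(\cS_i)-c(\cS_{i-1})\geq1-c(K_i)\geq c(H_i).$$
Summing over $i$ yields $1\geq s$, a contradiction.

Assume finally (b) with $s=1$. Then $\cR$ is hyperfinite, so the $T_i$ are periodic. We may discard those equal to the identity. By lemma \ref{costone} we may assume that they generate $\cR$ and that $K_1$ has finite orbits. Since $s=\Cost(\cR)$, their orbit relations are in free product. So on a $K_1$-orbit of cardinality $M$ we have $\sum_{i\geq2}(M-z(T_i))=M-1$. By (\ref{ree}), $b=T_2\cdots T_n$ is transitive on this orbit.

Hence $a=T_1$ and $b$ generate $\cR$, and $c(a)+c(b)=1$. They are not both involutions, since otherwise $c(a)=1/2$ and $2$ would be the only period of $a$. Proposition \ref{weakdense} yields $g\in[\cR]$ such that $\la a,g\inv bg\ra$ generates $\cR$ and is weakly dense. The larger group $\la T_1,g\inv T_2g,...,g\inv T_ng\ra$ is generated by stabilizers, so it is dense in $[\cR]$ by proposition \ref{jordan}.
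\end{proof}

\begin{proof}[Proof of corollary \ref{freeprod}]
If homomorphic images $H_i$ of the $G_i$ generate a dense subgroup, then
$$\Cost(\cR)\leq\sum_ic(H_i)\leq\sum_i\Big(1-\frac1{|G_i|}\Big).$$
If both inequalities were equalities, all splittings would be free and each $G_i$ would act freely, contradicting proposition \ref{obstruction}.

Conversely, assume the strict inequality, and let each $G_i$ act freely by elements of $[\cR]$. Let $\mathcal V$ be the set of $(g_1,...,g_n)\in[\cR]^n$ such that the groups $H_i=g_i\inv G_ig_i$ generate $\cR$ and no splitting is free. It is $G_\delta$, since non-freeness is an open condition. It is non-empty by theorem \ref{subgroups} and proposition \ref{obstruction}.

For each $i$, consider the condition that $\la H_1,...,H_n\ra$ is dense and is the free product of the groups $H_i$ and $K_i$. It is $G_\delta$: its second part says that for every alternating word, either some syllable acts trivially or the word acts nontrivially. It is dense in $\mathcal V$ by theorem \ref{perturb}. So some tuple satisfies it for all $i$, and then $\la H_1,...,H_n\ra=H_1*\cdots*H_n$.

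The statement on involutions follows by taking $G_i=\Z/2\Z$ in both parts of the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{attained}]
We have $d_u(T,\id)\geq c(T)$. So if topological generators $T_i$ attain the infimum, then $\sum_ic(T_i)=\Cost(\cR)$ and $\cR$ is treeable. If the cost were $1$, their supports, which cover $X$, would be disjoint, and $[\cR]$ would be abelian. So $\cR$ is not hyperfinite.

Conversely, let $n=\lfloor\Cost(\cR)\rfloor+1$. Let $T$ be aperiodic on a set of measure $\Cost(\cR)/n<1$ and the identity elsewhere. Then case (b) of theorem \ref{thethm} applies to $T_1=\cdots=T_n=T$.
\end{proof}

\begin{rmq}
In the case excluded from theorem \ref{thethm}, condition (b) is still necessary but is no longer sufficient. Let $T_1$ be a Bernoulli shift of entropy greater than $\log2$ on a set of measure $2/3$ (for the normalized measure), and the identity elsewhere. Let $T_2$ be an involution whose support has measure $2/3$. Then $s=1$ and both have coprime periods.

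Suppose that conjugates $S_1,S_2$ generate an ergodic relation, and let $A=\supp S_1$. As there is no finite orbit, $S_2$ exchanges $X\setminus A$ with some $B\subseteq A$ and fixes the other points. The sets $S_1^kB$ generate a factor of $S_1|_A$ of entropy at most $\log2$, which is therefore proper. Together with its image under $S_2$, this factor generates a proper nontrivial $\sigma$-algebra invariant under $S_1$ and $S_2$. So $\la S_1,S_2\ra$ is not even weakly dense.
\end{rmq}

\end{document}
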